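\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cc}{\mathbf{c}}

\title[Kinetic limits of the magnetic Lorentz model]{A short derivation of the linear Landau and linear Boltzmann equations from the magnetic Lorentz model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A charged particle moves in the plane among Poisson distributed scatterers, in a constant transverse magnetic field. Marcozzi and Nota showed that its averaged distribution converges to the solution of a linear Landau equation when the scatterers are weak, and of a linear Boltzmann equation when they generate a truncated inverse power law. We give one short proof of both theorems. A collision rotates the guiding centre about the scatterer, so the trajectory is an explicit function of the collision times. Varying two of these times bounds the probability of all memory effects by the area of a tube. No estimate on differential cross sections is needed. In the second theorem the range of the truncation exponent improves from $(6/7,1)$ to $(4/5,1)$.
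\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cc\subset\R^2$ be a Poisson process of intensity $\mu_\ep$, and place at each point of $\cc$ a radial potential $V$ of range $r$. Both $V$ and $r$ depend on a small parameter $\ep$. A particle of unit mass and charge, in a transverse magnetic field of strength $B>0$, obeys
\begin{equation}\label{eq:motion}
\dot x=v,\qquad \dot v=Bv^\perp+\sum_{c\in\cc}F(x-c),\qquad F(y)=-V'(|y|)\frac{y}{|y|},
\end{equation}
where $v^\perp=(v_2,-v_1)$. Let $T^t_{\cc}$ be the flow of \eqref{eq:motion} and $f_0$ an initial density. The problem is to find the limit, as $\ep\to0$, of
\begin{equation}\label{eq:feps}
f_\ep(x,v,t)=\EE_\ep\big[f_0(T^{-t}_{\cc}(x,v))\big],
\end{equation}
where $\EE_\ep$ is the average over $\cc$ and $v$ belongs to the unit circle $S_1$. The answer depends on the potential and on the collision rate
\[
\lambda=2r\mu_\ep .
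\]

Suppose first that $B=0$. If $\lambda$ is fixed, the limit solves a linear Boltzmann equation \cite{G,S,BBS}. If the collisions are frequent and weak, it solves a linear Landau equation \cite{KP,DGL,K}. Gallavotti's method \cite{G} bounds $f_\ep$ from below by the contribution of the trajectories without memory. It was extended to slowly diverging $\lambda$ in \cite{DP} for truncated power laws and in \cite{DR,BNP} for weak potentials.

For $B>0$ and fixed $\lambda$, the particle has a positive chance of completing a Larmor circle and hitting the same obstacle again. For hard disks this leads to a kinetic equation with memory, found in \cite{BMHH,BMHH1} and derived rigorously in \cite{NSS}; longer times are treated in \cite{LT,NNS}. Marcozzi and Nota \cite{MN} proved that the memory disappears in two regimes with $\lambda\to\infty$, the magnetic versions of those in \cite{DR} and \cite{DP}. They estimate complete orbits, long arcs and recollisions in turn, with a different recollision argument for each regime. They also compare the scattering angles, and in the long range case the differential cross sections, with and without the field.

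The present paper proves both theorems of \cite{MN} by one argument, which rests on two observations.

First, a collision rotates the centre of the Larmor circle about the obstacle. Hence Gallavotti's change of variables is just a passage to polar coordinates, and the whole path is a linear combination of the phases $e^{iBt_k}$, where the $t_k$ are the collision times. This description is exact, although the obstacles have positive size.

Second, call a collision a \emph{pivot} if its angle is at least of order $1/\lambda$, and consider an obstacle together with the first pivot after it. Until the collision following that pivot, the particle advances in a fixed direction and cannot return to the obstacle. The rest of the path is translated rigidly, relative to the obstacle, when we vary the two collision times. These translations sweep out an area, whereas a return requires them to lie in a tube of area $O(r)$. The resulting error is $O(r\lambda^4)$.

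We keep the lower bound of \cite{G}. The idea of varying one collision time with the rest of the path held rigid comes from \cite{DP,BNP,MN}. Bounds on planar densities, obtained from a flight time and a scattering angle, are used for hard disks in \cite{LT}. That the guiding centre keeps its distance from a hard disk is noted in \cite[Section 2]{NSS}, and the conservation law behind this fact is used for smooth potentials in \cite{MN}. What we add is the choice of the pivot and the use of two times. This replaces the case analysis of recollisions and requires no smoothness of the law of the scattering angle. No result of the papers just cited is used in the proofs.

Section \ref{sec:model} states the two theorems. Section \ref{sec:proofs} reduces them to a comparison with a Markov process, which is carried out in Section \ref{sec:markov}. The two appendices concern a single obstacle.

\section{The Model and main results}\label{sec:model}

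We identify $\R^2$ with $\mathbb C$, so that $v^\perp=-iv$, and write $y\wedge w=\operatorname{Im}(\bar yw)$. The numbers $B,\mu,T>0$ are fixed. By a solution of a kinetic equation we mean a distributional solution of the Cauchy problem in the class $L^\infty([0,T];L^2(\R^2\times S_1))$.

The forces below may be discontinuous at the centre or on the boundary of an obstacle. Our argument follows only trajectories that avoid the centres and cross the boundaries transversally, and these are uniquely determined. The others may be continued in any measurable way that conserves energy.

\subsection{Short range interactions}
The assumptions are:
\begin{itemize}
\item[A1)] $V(q)=\ep^\alpha\phi(q/\ep)$ and $r=\ep$, where $\phi\in C^2([0,\infty))$ is nonnegative, nonincreasing, supported in $[0,1]$ and not identically zero;
\item[A2)] $\mu_\ep=\mu\ep^{-1-2\alpha}$ with $\alpha\in(0,1/8)$;
\item[A3)] $f_0$ is a continuous probability density on $\R^2\times\R^2$ with compact support.
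\end{itemize}
Set
\begin{equation}\label{eq:xi}
\vartheta(b)=-\int_\R\phi'\big(\sqrt{\tau^2+b^2}\big)\frac{b\,d\tau}{\sqrt{\tau^2+b^2}},\qquad
\xi=\frac\mu2\int_{-1}^1\vartheta(b)^2\,db .
\end{equation}
By A1), $\vartheta(b)>0$ for small $b>0$, so $\xi>0$.

\begin{theorem}\label{th:landau}
Assume A1)--A3). The linear Landau equation
\begin{equation}\label{eq:landau}
(\partial_t+v\cdot\nabla_x+Bv^\perp\cdot\nabla_v)g=\xi\,\Delta_{S_1}g,\qquad g|_{t=0}=f_0,
\end{equation}
has a unique solution, and $f_\ep(\cdot,t)\to g(\cdot,t)$ in $L^2(\R^2\times S_1)$, uniformly for $t\in[0,T]$.
\end{theorem}

\subsection{Long range interactions}
The assumptions are now:
\begin{itemize}
\item[B1)] $r=\ep^\gamma$, $V(q)=(\ep/q)^s-(\ep/r)^s$ for $q<r$ and $V(q)=0$ for $q\ge r$, where $s>2$ and $\gamma\in(4/5,1)$;
\item[B2)] $\mu_\ep=\mu\ep^{-1}$;
\item[B3)] $f_0$ is a probability density in $L^1\cap W^{1,\infty}(\R^2\times\R^2)$.
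\end{itemize}
This potential differs from that of \cite{MN} by an additive constant. Let $\Theta(b)$ be the deflection angle for the untruncated potential $q^{-s}$, at unit speed, impact parameter $b\ne0$ and zero field. It is odd in $b$, and for $b>0$ \cite[\S18]{LL}
\[
\Theta(b)=\pi-2\int_0^{u_*}\frac{du}{\sqrt{1-u^2-2(u/b)^s}},
\]
where $u_*$ is the positive zero of the radicand. The radicand exceeds $u_*^2-u^2$, so
\begin{equation}\label{eq:Theta}
0<|\Theta(b)|<\pi .
\end{equation}
The cross section $\Gamma(\Theta)\,d\Theta$ is the image of $db$ under $\Theta$, and the collision operator is
\[
\mathrm Lf(v)=\mu\int_{-\pi}^\pi\Gamma(\Theta)\big[f(e^{i\Theta}v)-f(v)\big]d\Theta
=\mu\int_\R\big[f(e^{i\Theta(b)}v)-f(v)\big]db .
\]

\begin{theorem}\label{th:boltzmann}
Assume B1)--B3). The linear Boltzmann equation
\begin{equation}\label{eq:boltzmann}
(\partial_t+v\cdot\nabla_x+Bv^\perp\cdot\nabla_v)f=\mathrm Lf,\qquad f|_{t=0}=f_0,
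\end{equation}
has a unique solution, and $f_\ep(\cdot,t)\to f(\cdot,t)$ in $L^2_{\rm loc}(\R^2\times S_1)$, hence in $\mathcal D'(\R^2\times S_1)$, uniformly for $t\in[0,T]$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1 and 2.2 of \cite{MN}. There the first also assumes two bounded $x$-derivatives of $f_0$, and the second assumes $\gamma>6/7$ and gives convergence in $\mathcal D'$. In \cite{MN} the constant $\xi$ is defined as the limit of $\frac\mu2\ep^{-2\alpha}$ times the integral of the squared scattering angle over $b\in(-1,1)$. By Appendix \ref{app:angle} this limit is \eqref{eq:xi}. (The closed formula given in a remark of the arXiv version of \cite{MN} lacks a factor $4$.)
\end{remark}

\section{Proofs}\label{sec:proofs}

We treat the two models together. The quantity $r\lambda^4$ is a constant multiple of $\ep^{1-8\alpha}$ in the first and of $\ep^{5\gamma-4}$ in the second. Thus in both
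\begin{equation}\label{eq:regime}
\lambda\to\infty,\qquad r\lambda^4\to0 .
\end{equation}
Throughout, $\ep$ is small, and constants $C$ do not depend on $\ep,x,v$ or $t\in[0,T]$.

Write $T^{-t}_{\cc}(x,v)=(y(t),-w(t))$. Then
\begin{equation}\label{eq:back}
\dot y=w,\qquad \dot w=iBw+\sum_{c\in\cc}F(y-c),\qquad y(0)=x,\quad w(0)=-v .
\end{equation}
Away from the obstacles, a particle of unit speed runs counterclockwise on a circle of radius $R=1/B$ about the \emph{guiding centre} $z=y+iRw$. The next lemma is proved in Appendix \ref{app:time}.

\begin{lemma}\label{lem:collision}
Let $c$ be the only obstacle and $D$ the disk of radius $r$ about it. Suppose that a solution of \eqref{eq:back} arrives with unit speed along the circle of centre $z$, where
\[
c=z+(R+\rho)e^{i\ffi},\qquad 0<|\rho|<r .
\]
Then it stays in $D$ for a time at most $4r$, with speed at most $1$, and leaves with unit speed along the circle of centre
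\[
z'=c-(R+\rho)e^{i(\ffi+\theta)},
\]
where $\theta=\theta_\ep(\rho)\in(-\pi,\pi]$ depends only on $\ep$ and $\rho$. Each of the two circles meets $D$ in an arc of length at most $4r$.
\end{lemma}

Let $\nu_\ep$ be the image under $\theta_\ep$ of the measure $\mu_\ep(1+B\rho)\,d\rho$ on $(-r,r)$. Its mass is $\lambda$. For $n\in\mathbb Z$ put
\[
\Psi_\ep(n)=\int(1-e^{in\theta})\,\nu_\ep(d\theta).
\]
Let $\Psi(n)=\xi n^2$ in the short range case and $\Psi(n)=\mu\int_\R(1-e^{in\Theta(b)})\,db$ in the long range case. In either case the limiting collision operator multiplies the function $v^n$ by $-\Psi(n)$. All we need to know about the scattering angle is the following, proved in Appendix \ref{app:angle}.

\begin{lemma}\label{lem:angle}
In both models, as $\ep\to0$:
\begin{itemize}
\item[a)] $\nu_\ep\{|\theta|\ge a/\lambda\}\to\infty$ for every $a>0$;
\item[b)] $\lim_{\kappa\to0}\limsup_{\ep\to0}\nu_\ep\{\cos(\theta/2)<\kappa\}=0$;
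\item[c)] $\Psi_\ep(n)\to\Psi(n)$ for every $n\in\mathbb Z$.
\end{itemize}
\end{lemma}

Set $H=T+1$. Let $(t_k,\rho_k)_{1\le k\le Q}$, with $t_1<\dots<t_Q$, be a Poisson process on $(0,H)\times(-r,r)$ of intensity $\mu_\ep(1+B\rho)\,dt\,d\rho$. We write $\PP$ and $\EE$ for its law and expectation. With $\theta_k=\theta_\ep(\rho_k)$, define
\begin{equation}\label{eq:h}
v_u=v\exp\Big(iBu+i\sum_{t_k\le u}\theta_k\Big),\qquad
h_\ep(x,v,t)=\EE\, f_0\Big(x-\int_0^tv_u\,du,\ v_t\Big).
\end{equation}

\begin{proposition}\label{prop:markov}
If $f_0\ge0$ is bounded and uniformly continuous, then $f_\ep-h_\ep\to0$ uniformly on $\R^2\times S_1\times[0,T]$.
\end{proposition}

This is the main step, and its proof occupies Section \ref{sec:markov}.

\begin{proposition}\label{prop:limit}
If the restriction of $f_0$ to $\R^2\times S_1$ is square integrable, then the limit equation, \eqref{eq:landau} or \eqref{eq:boltzmann}, has a unique solution $f$, and $h_\ep(\cdot,t)\to f(\cdot,t)$ in $L^2(\R^2\times S_1)$, uniformly for $t\in[0,T]$.
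\end{proposition}

\begin{proof}
The operator $U_\ep(t)\psi(v)=\EE\,\psi(v_t)$ on $L^2(S_1)$ multiplies $v^n$ by $e^{t(inB-\Psi_\ep(n))}$. Define $U(t)$ in the same way with $\Psi$. These operators are contractions. By Lemma \ref{lem:angle} c), $U_\ep(t)\psi\to U(t)\psi$ uniformly for $t\le T$ and $\psi$ in a compact set.

Take the Fourier transform in $x$ and fix the dual variable $p$. Then
\[
\hat h_\ep(p,v,t)=\EE\big[e^{-i\int_0^tp\cdot v_u\,du}\hat f_0(p,v_t)\big],
\]
so $\|\hat h_\ep(t)\|\le\|\hat f_0\|$ in $L^2(S_1)$. The identity $e^{-i\int_0^tp\cdot v_u du}=1-i\int_0^t(p\cdot v_\tau)e^{-i\int_\tau^tp\cdot v_udu}d\tau$ and the Markov property give
\begin{equation}\label{eq:volterra}
\hat h_\ep(t)=U_\ep(t)\hat f_0-i\int_0^tU_\ep(t-u)\big[(p\cdot v)\hat h_\ep(u)\big]du .
\end{equation}
The same equation with $U$ in place of $U_\ep$ has a unique solution $\hat f$, continuous in $t$, by Picard iteration. Subtracting the two equations, we get
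\[
\|\hat h_\ep(t)-\hat f(t)\|\le o(1)+|p|\int_0^t\|\hat h_\ep(u)-\hat f(u)\|\,du
\]
uniformly for $t\le T$. By Gronwall's lemma, $\sup_{t\le T}\|\hat h_\ep(t)-\hat f(t)\|\to0$. This supremum is therefore at most $2\|\hat f_0\|$, so dominated convergence in $p$ and Plancherel's theorem give the convergence of $h_\ep$.

Finally, test the limit equation against functions $\chi(x,t)v^{-n}$, which span a dense set of test functions. A function $f\in L^\infty_tL^2_{x,v}$ is a solution if and only if, for almost every $p$, the Fourier coefficients of $\hat f$ in $v$ satisfy
\[
\partial_t\hat f_n=(inB-\Psi(n))\hat f_n-i\big[(p\cdot v)\hat f\,\big]_n,\qquad \hat f_n(0)=(\hat f_0)_n .
\]
This is equivalent to \eqref{eq:volterra} with $U$, which proves existence and uniqueness.
\end{proof}

\subsection{Proof of Theorem \ref{th:landau}}
Both propositions apply, so it only remains to control $f_\ep-h_\ep$ for large $|x|$. Let $f_0$ vanish for $|x|>K$. Then $h_\ep=0$ for $|x|>K+T$. By conservation of energy, the squared speed of the particle never exceeds $1+2\sum_cV(|x-c|)$. The mean of this quantity is at most $1+C\ep^{1-\alpha}$. Markov's inequality gives $f_\ep\le CT^2(|x|-K)^{-2}$ for $|x|>K$. Hence $|f_\ep-h_\ep|\le C(1+|x|)^{-2}$, which is square integrable, and the uniform convergence $f_\ep-h_\ep\to0$ implies convergence in $L^2$. \qed

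\subsection{Proof of Theorem \ref{th:boltzmann}}
Let $K$ be a Lipschitz constant of $f_0$. For $v\in S_1$ and $a\ge1$ we have $f_0(x,av)\ge f_0(x,v)-K(a-1)$, whence
\[
f_0(x,v)^2\le2K\int_1^\infty f_0(x,av)\,a\,da .
\]
So $f_0\in L^2(\R^2\times S_1)$, and the theorem follows from the two propositions. \qed

\section{Proof of Proposition \ref{prop:markov}}\label{sec:markov}

Fix $(x,v)\in\R^2\times S_1$ and $t\in[0,T]$. To the data $\sigma=(t_k,\rho_k)_{1\le k\le Q}$ we attach a chain of obstacles and arcs. Put $t_0=0$, $t_{Q+1}=H$, $R_k=R+\rho_k$ and $S_k=S_0+\theta_1+\dots+\theta_k$, where the initial phase $S_0$ is given by $e^{iS_0}=iv$. (The $S_k$ are real numbers; the unit circle does not appear in this section again.) Starting from $z_0=x-iRv$, define
\begin{equation}\label{eq:chain}
c_k=z_{k-1}+R_ke^{i(Bt_k+S_{k-1})},\qquad z_k=c_k-R_ke^{i(Bt_k+S_k)},
\end{equation}
and
\begin{equation}\label{eq:Y}
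Y(u)=z_k+Re^{i(Bu+S_k)},\qquad t_k\le u<t_{k+1}.
\end{equation}
Let $A_k$ be the closed arc traced in \eqref{eq:Y}, and $D_k$ the closed disk of radius $r$ about $c_k$. We have $Y(0)=x$, and $\dot Y(u)=ie^{i(Bu+S_k)}=-v_u$ along $A_k$. The arc $A_{k-1}$ ends, and $A_k$ begins, at the point of its circle nearest to $c_k$. Both points lie in $D_k$, so $Y$ jumps by at most $2r$ at time $t_k$.

Fix $\kappa\in(0,1/2]$ and set
\begin{equation}\label{eq:param}
\ell=16\lambda Hr,\qquad \eta=\frac{\kappa}{8B},\qquad \delta=\frac{\kappa}{16\lambda H}.
\end{equation}
By \eqref{eq:regime} we may assume $\ell<1$ and $\kappa\ell>12r$. Call $k$ a \emph{pivot} if $|\theta_k|\ge\delta$. Let $G$ be the set of data with all $\rho_k\neq0$ and the following properties.
\begin{itemize}
\item[i)] \textbf{Separation.} $Q\le2\lambda H$; $t_{k+1}-t_k\ge\ell$ for $0\le k\le Q$; and $|t_k-t|\ge\ell$ for $1\le k\le Q$.
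\item[ii)] \textbf{No reversal.} $\cos(\theta_k/2)\ge\kappa$ for all $k$.
\item[iii)] \textbf{Frequent pivots.} The pivot times cut $[0,H]$ into intervals of length at most $\eta$.
\item[iv)] \textbf{No return.} $\operatorname{dist}(c_k,A_j)>3r$ whenever $j\notin\{k-1,k\}$.
\end{itemize}
Condition iv) excludes recollisions, interferences and overlaps at once.

We use two standard facts. The first is the Mecke formula \cite[Theorem 4.4]{LP}: for measurable $a\ge0$,
\[
\EE_\ep\!\!\sum_{\substack{c_1,\dots,c_Q\in\cc\\ \text{distinct}}}\!\! a(c_1,\dots,c_Q;\cc)
=\mu_\ep^Q\int\EE_\ep\, a\big(c_1,\dots,c_Q;\cc\cup\{c_1,\dots,c_Q\}\big)\,dc_1\cdots dc_Q .
\]
The second is the tube inequality, which goes back to \cite{Ho}: the $r$-neighbourhood of a curve of length $l$ has area at most $2rl+\pi r^2$. For a polygonal line this holds because each new side adds at most $2r$ times its length. The general case follows by inscribing polygonal lines.

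\begin{lemma}\label{lem:lower}
Let $\omega$ be the modulus of continuity of $f_0$. Then
\[
|f_\ep(x,v,t)-h_\ep(x,v,t)|\le\|f_0\|_\infty\big(\PP(G^c)+\lambda\ell\big)+\omega\big((1+B)\ell\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the chain is a trajectory.} Let $\sigma\in G$. By iv), the disks $D_k$ are disjoint, and $A_k$ meets none of them except $D_k$ and $D_{k+1}$. By iii), $A_k$ is shorter than a half circle, so along it the distance to $c_k$ increases and the distance to $c_{k+1}$ decreases. By i), $A_0$ begins and $A_Q$ ends outside the disks.

Let $(y_\sigma,w_\sigma)$ solve \eqref{eq:back} with the obstacles $c_1,\dots,c_Q$ only. By Lemma \ref{lem:collision} and \eqref{eq:chain}, it crosses $D_1,\dots,D_Q$ once each, in this order, and follows $A_0,\dots,A_Q$ outside the disks. Each crossing shifts its clock, relative to that of $Y$, by at most $4r$. The total shift is at most $4rQ\le\ell/2$. Hence $y_\sigma$ reaches the end of $A_Q$ at a time $H_\sigma$ with $|H_\sigma-H|\le\ell/2$.

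No collision time is within $\ell$ of $t$, and $\ell/2>4r$. So $(y_\sigma(t),w_\sigma(t))=(Y(u),-v_u)$ for some $u$ on the same arc as $t$, with $|u-t|\le\ell/2$. The jumps of $Y$ add up to at most $2rQ\le\ell/4$. Therefore
\begin{equation}\label{eq:close}
\Big|y_\sigma(t)-\Big(x-\int_0^tv_u\,du\Big)\Big|+|w_\sigma(t)+v_t|\le(1+B)\ell .
\end{equation}

\emph{Step 2: the lower bound.} Let $\T_\sigma$ be the closed $r$-neighbourhood of $y_\sigma([0,H_\sigma])$. As the speed is at most $1$, the tube inequality gives
\[
\mu_\ep|\T_\sigma|\le\lambda(H+\ell/2+\pi r/2)\le\lambda H+\lambda\ell .
\]
Say that $\cc$ \emph{realizes} $\sigma$ if $\cc\cap\T_\sigma=\{c_1,\dots,c_Q\}$. In that case the true trajectory equals $y_\sigma$ up to time $H_\sigma>t$.

A configuration realizes at most one $\sigma\in G$. Indeed, suppose that two realized data share their first $k-1$ collisions. If both have a $k$-th collision, then $c_k$ is for both the next obstacle met by the true trajectory, and its polar coordinates about $z_{k-1}$ determine $(t_k,\rho_k)$. If only one has, the last arc of the other runs until time $H>t_k$ and so enters $D_k$, which is impossible.

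By \eqref{eq:chain}, with the earlier variables fixed, $dc_k=(1+B\rho_k)\,dt_k\,d\rho_k$. The law of $\sigma$ is $e^{-\lambda H}\prod_k\mu_\ep(1+B\rho_k)\,dt_k\,d\rho_k$. So for any measurable $\chi\ge0$, the Mecke formula gives
\begin{align*}
\EE_\ep\,\chi(T^{-t}_{\cc}(x,v))
&\ge\sum_{Q\ge0}\int_{G}e^{-\mu_\ep|\T_\sigma|}\chi(y_\sigma(t),-w_\sigma(t))\prod_{k=1}^Q\mu_\ep(1+B\rho_k)\,dt_k\,d\rho_k\\
&\ge e^{-\lambda\ell}\,\EE\big[\mathbf 1_G\,\chi(y_\sigma(t),-w_\sigma(t))\big].
\end{align*}
Take first $\chi=f_0$ and then $\chi=\|f_0\|_\infty-f_0$. Together with \eqref{eq:close}, these give the lower and the upper bound on $f_\ep-h_\ep$.
\end{proof}

\subsection{Control of the pathological set}

\begin{lemma}\label{lem:bad}
Let $\Lambda=\nu_\ep\{|\theta|\ge\delta\}$. There is $C_\kappa$ such that, for small $\ep$,
\[
\PP(G^c)\le C_\kappa\big(r\lambda^4+e^{-\lambda/3}+e^{-\eta\Lambda/2}\big)+H\,\nu_\ep\{\cos(\theta/2)<\kappa\}.
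\]
\end{lemma}

\begin{proof}
The first three conditions are elementary. The times $t_k$ form a Poisson process of rate $\lambda$. So i) fails with probability at most $(e/4)^{\lambda H}+\lambda^2H\ell+4\lambda\ell\le e^{-\lambda/3}+Cr\lambda^3$. The last term in the statement bounds the probability that ii) fails. If iii) fails, one of the intervals $(j\eta/2,(j+1)\eta/2)\subset[0,H]$, $j\in\mathbb N\cup\{0\}$, contains no pivot time. This has probability at most $(2H/\eta)e^{-\eta\Lambda/2}$.

It remains to bound the probability that i)--iii) hold and iv) fails. Condition on $Q\le2\lambda H$ and on $\rho_1,\dots,\rho_Q$. This fixes the $R_j$, the $S_j$ and the set of pivots, while $(t_1,\dots,t_Q)$ is uniform on the simplex $0<t_1<\dots<t_Q<H$. Fix $k$ and consider first the arcs $A_j$ with $j>k$. Let $m$ be the first pivot after $k$; if there is none, put $m=Q+1$ and $\theta_m=0$. Let
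\[
\beta=Bt_m+S_{m-1}+\theta_m/2 .
\]

\emph{The arcs with $k<j\le m$.} Let $k\le j\le\min(m,Q)$ and $u\in[t_j,t_{j+1}]$. By iii), and since no index strictly between $k$ and $m$ is a pivot, $Bu+S_j-\beta$ differs from $\pm\theta_m/2$ by at most $B\eta+Q\delta\le\kappa/4$. So ii) gives
\begin{equation}\label{eq:cone}
\cos(Bu+S_j-\beta)\ge\kappa/2 .
\end{equation}
The left side is the component of $\dot Y(u)$ along $ie^{i\beta}$. Thus each complete arc advances $Y$ by at least $\kappa\ell/2$ in this direction, and each jump sets it back by at most $2r$. For $y\in A_j$ with $k<j\le\min(m,Q)$ we conclude that
\[
(y-c_k)\cdot ie^{i\beta}\ge-r+(j-k)(\kappa\ell/2-2r)>3r .
\]
These arcs never violate iv).

\emph{The arcs with $j>m$.} By \eqref{eq:chain}, the increment
\[
z_n-z_{n-1}=R_n(e^{iS_{n-1}}-e^{iS_n})e^{iBt_n}
\]
involves no time other than $t_n$. Hence, on these arcs, $Y(u)-c_k=Z(u)-\Phi(t_k,t_m)$, where
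\begin{align*}
Z(u)&=Re^{i(Bu+S_j)}+\sum_{k<n\le j,\ n\ne m}(z_n-z_{n-1}),\qquad u\in[t_j,t_{j+1}],\\
\Phi(t_k,t_m)&=R_ke^{i(Bt_k+S_k)}+2iR_m\sin(\theta_m/2)\,e^{i\beta}.
\end{align*}
Fix all the times except $t_k$ and $t_m$. Then $Z$ is fixed, and it traces at most $Q$ arcs of total length at most $H$. Their $3r$-neighbourhood $N$ has area at most $6rH+9\pi r^2Q\le Cr$. A violation of iv) means that $\Phi(t_k,t_m)\in N$.

Where i)--iii) hold, \eqref{eq:cone} at $u=t_k$ gives
\[
|\det D\Phi|=2B^2R_kR_m\,|\sin(\theta_m/2)|\,|\cos(Bt_k+S_k-\beta)|\ge\kappa\delta/6 ;
\]
here we used $BR_k,BR_m\ge3/4$ and $|\sin(\theta_m/2)|\ge\delta/\pi$. Moreover, $\Phi=a_1e^{iBt_k}+a_2e^{iBt_m}$ with fixed $a_1,a_2\ne0$. Two circles with distinct centres meet at most twice, so $\Phi$ takes each nonzero value at most $2(1+BH)^2$ times on $[0,H]^2$. By the change of variables formula, the offending pairs $(t_k,t_m)$ have measure at most $Cr/(\kappa\delta)$. Integrating over the other $Q-2$ times, we find a conditional probability of at most
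\begin{equation}\label{eq:oneobstacle}
\frac{Q!}{H^Q}\cdot\frac{H^{Q-2}}{(Q-2)!}\cdot\frac{Cr}{\kappa\delta}\le\frac{Cr\lambda^3}{\kappa^2}.
\end{equation}

\emph{The arcs with $j<k-1$.} These are handled symmetrically. Let $m$ be the last pivot before $k$ and define $\beta$ as before; if there is none, put $m=0$ and $\beta=S_0$. Then \eqref{eq:cone} holds for $\max(m-1,0)\le j\le k-1$, so the arcs with $m-1\le j<k-1$ stay at distance more than $3r$ from $c_k$. On the arcs with $j<m-1$, the difference $c_k-Y(u)$ equals
\[
R_ke^{i(Bt_k+S_{k-1})}-2iR_m\sin(\theta_m/2)\,e^{i\beta}
\]
plus a term independent of $t_k$ and $t_m$. The same computation yields \eqref{eq:oneobstacle}.

Summing over $k\le2\lambda H$ gives $C_\kappa r\lambda^4$.
\end{proof}

Combine Lemmas \ref{lem:lower} and \ref{lem:bad}. By \eqref{eq:regime} and Lemma \ref{lem:angle} a),
\[
\limsup_{\ep\to0}\ \sup_{x,v,\,t\le T}|f_\ep-h_\ep|\le H\|f_0\|_\infty\limsup_{\ep\to0}\nu_\ep\{\cos(\theta/2)<\kappa\}.
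\]
By Lemma \ref{lem:angle} b), the right side tends to $0$ with $\kappa$. This proves Proposition \ref{prop:markov}. \qed

\begin{remark}
In the short range case, Appendix \ref{app:angle} shows that ii) always holds with $\kappa=1/2$, and that $\Lambda\ge\lambda/C$. Hence $|f_\ep-h_\ep|\le C\ep^{1-8\alpha}+\omega(C\ep^{1-2\alpha})$.
\end{remark}

\appendix

\section{The collision time and the guiding centre}\label{app:time}

We prove Lemma \ref{lem:collision}. Put $c=0$ and $q=|y|$. Inside $D$, conservation of energy gives $|w|^2=1-2V(q)\le1$. For small $\ep$ we have $Br\le1/4$ and $2V(q)+qV'(q)\le1/4$ on $(0,r)$. The latter holds in the short range case because $V\le C\ep^\alpha$ and $V'\le0$, and in the long range case because $s>2$. The virial identity then reads
\begin{equation}\label{eq:virial}
\frac{d^2}{dt^2}\frac{q^2}{2}=\frac{d}{dt}(y\cdot w)=1-2V(q)-qV'(q)+B\,y\cdot iw\ge\frac12 .
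\end{equation}
Since $|y\cdot w|\le r$, the particle leaves $D$ within a time $4r$, and by strict convexity it does so transversally. The same bound with $V=0$ applies to the two circles.

Since $F$ is radial, $\frac{d}{dt}(y\wedge w)=B\,y\cdot w$. So
\[
M=Bq^2/2-y\wedge w
\]
is conserved. The guiding centre $y+iRw$ has squared modulus $R^2|w|^2+2RM$. Its distance from the obstacle is therefore the same before and after the collision, and this defines $\theta$. By rotation invariance, $\theta$ depends only on $\rho$. From $(R+\rho)^2=R^2+2RM$ we get
\begin{equation}\label{eq:M}
M=\rho+B\rho^2/2,\qquad dM=(1+B\rho)\,d\rho .
\end{equation}
In particular $M\ne0$, so the particle does not reach the centre. This proves the lemma. \qed

\medskip
We record one more identity. By \eqref{eq:back}, $\frac{d}{dt}(y+iRw)=iRF$. Integrating over the collision gives
\begin{equation}\label{eq:impulse}
ie^{i\ffi}(1+B\rho)(e^{i\theta}-1)=\int F(y(t))\,dt .
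\end{equation}

\section{The scattering angle}\label{app:angle}

We prove Lemma \ref{lem:angle}, with the notation of Appendix \ref{app:time} and $\rho=\ep b$.

\subsection*{Short range interactions}
Rotate the picture so that $ie^{i\ffi}=1$. The force is $O(\ep^{\alpha-1})$ and acts for a time at most $4\ep$. So $w=1+O(\ep^\alpha)$ during the collision, and $|\theta|\le C\ep^\alpha$ by \eqref{eq:impulse}. This proves b).

For fixed $0<|b|<1$, after dividing lengths and times by $\ep$, the path converges to the line $\tau\mapsto\tau+ib$. The imaginary part of \eqref{eq:impulse} then gives
\[
\ep^{-\alpha}\theta_\ep(\ep b)\to\vartheta(b).
\]
Since $1/\lambda=o(\ep^\alpha)$, Fatou's lemma gives
\[
\liminf_{\ep\to0}\lambda^{-1}\nu_\ep\{|\theta|\ge a/\lambda\}\ge\tfrac12|\{\vartheta\ne0\}|>0,
\]
which proves a). By dominated convergence, $\int\theta^2d\nu_\ep\to2\xi$, and $\int|\theta|^3d\nu_\ep=O(\ep^\alpha)$. By Taylor's formula, c) will follow once we show that $\int\theta\,d\nu_\ep\to0$.

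The argument of $w$ changes at the rate $B+w\wedge F/|w|^2$. It is $O(\ep)$ at the entrance and $\theta+O(\ep)$ at the exit. Hence
\[
\theta=I+O(\ep),\qquad I=\int\frac{w\wedge F}{|w|^2}\,dt .
\]
Put $J=y\wedge w=Bq^2/2-M$ and $J_q=q\sqrt{1-2V(q)}$. Then $w\wedge F=V'(q)J/q$ and $q^2\dot q^2=J_q^2-J^2$. By \eqref{eq:virial}, $q$ first decreases and then increases, so
\[
I=2\int_{\{0<q<r:\ |J|<J_q\}}\frac{V'(q)}{1-2V(q)}\,\frac{J}{\sqrt{J_q^2-J^2}}\,dq .
\]
Here every pair $(q,M)$ with $0<q<r$, $|J|<J_q$ and $M\neq0$ does occur. Indeed, it is realized by a state in $D$ with $|w|^2=1-2V(q)$. By \eqref{eq:virial}, the orbit of that state leaves $D$ in both directions of time. Up to a rotation it is therefore the collision with parameter $M$.

Now integrate $I$ in $M$. The double integral converges absolutely. For fixed $q$, the variable $J$ runs over $(-J_q,J_q)$ and the integrand is odd in $J$. So $\int I\,dM=0$, and \eqref{eq:M} gives
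\[
\int\theta\,d\nu_\ep=\mu_\ep\int\theta\,dM=O(\mu_\ep\ep^2)=O(\ep^{1-2\alpha}).
\]

\subsection*{Long range interactions}
Measure lengths and times in units of $\ep$, keeping the same letters. Then $B\to0$, $r\to\infty$ and $Br\to0$. Moreover $\rho=b$, $V(q)=q^{-s}-r^{-s}$ for $q<r$, and $\nu_\ep$ is the image of $\mu(1+Bb)\,db$ on $|b|<r$.

Let the closest approach $q_0$ occur at time $0$. Since $2V(q_0)\le1$, we have $q_0\ge1$. By \eqref{eq:M}, $\frac78|b|\le|M|\le q_0+Bq_0^2/2\le\frac98q_0$. By \eqref{eq:virial}, $q^2\ge q_0^2+t^2/2$ during the collision. Hence
\begin{equation}\label{eq:dom}
|F(y(t))|\le s\,(q_0^2+t^2/2)^{-(s+1)/2},\qquad |\theta|\le Cq_0^{-s}\le C(1+|b|)^{-s},
\end{equation}
where the second bound follows from the first and \eqref{eq:impulse}.

Fix $b\ne0$ and rotate the picture so that $y(0)=iq_0$. Then $w(0)$ is real and equals $M/q_0-Bq_0/2=b/q_0+o(1)$. Conservation of energy gives $b^2q_0^{-2}+2q_0^{-s}\to1$. The left side is strictly decreasing in $q_0$, so $q_0$ converges to the root of the limiting equation. Thus $(y(0),w(0))$ converges to the state of closest approach of an orbit $(y_*,w_*)$ with potential $q^{-s}$, zero field, unit speed at infinity and impact parameter $b$. By continuous dependence, $y\to y_*$ on bounded time intervals.

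The quantity $w-iBy$ is $-iB$ times the guiding centre, and its derivative is $F$. Integrate over the two halves of the collision. By \eqref{eq:dom} and dominated convergence,
\[
-iBz'\to w_*(+\infty),\qquad -iBz\to w_*(-\infty).
\]
So $e^{i\theta}=z'/z\to e^{i\Theta(b)}$, and $\theta\to\Theta(b)$ by \eqref{eq:Theta}.

The three claims now follow. Claim c) is dominated convergence, by \eqref{eq:dom}. Claim a) is Fatou's lemma, since $\Theta(b)\ne0$ for every $b\neq0$. For b), note that by \eqref{eq:dom} the condition $\cos(\theta/2)<\kappa\le1/2$ forces $|b|\le C$. Hence
\[
\limsup_{\ep\to0}\nu_\ep\{\cos(\theta/2)<\kappa\}\le\mu\,\big|\{|b|\le C:\ \cos(\Theta(b)/2)\le\kappa\}\big| ,
\]
and the right side tends to $0$ with $\kappa$ because $|\Theta(b)|<\pi$. \qed

\end{document}
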